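# The Weil representation of a finite abelian group by simultaneous diagonalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutta and Prasad decomposed the Weil representation attached to a finite abelian group $A$ of odd order. We give a short, self-contained proof of their theorem. The commuting algebra is diagonal in a product basis of $L^2(A)$, and the irreducible summands are found by sorting the basis vectors by their eigenvalues. This gives multiplicity one, the parametrization of the summands, their dimensions and their projections, for finite modules of odd order over any Dedekind domain.

## 1. Introduction

**Known results.** Let $A$ be an abelian $p$-group of type $\lambda$, with $p$ odd. Dutta and Prasad [DP] proved that the Weil representation of $\mathrm{Sp}(A\times\hat A)$ on $L^2(A)$ is multiplicity-free. They defined invariant subspaces indexed by a poset $Q_\lambda$ independent of $p$. Their main theorem [DP, Theorem 9.3] says that each of these subspaces contains exactly one irreducible summand lying in no smaller one. It also says that the dimension of this summand is a polynomial in $p$ of specified degree and leading coefficient. They went on to compute the dimensions and projections, and extended the results to Dedekind domains.

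The case $A=(\mathbb Z/p^k)^l$ was known earlier [Pr, CMS, P]. Related decompositions for compact subgroups of $p$-adic symplectic groups are given in [MT, T]. For general $\lambda$, the proof in [DP] is the only one I know of.

**What is new.** We construct one basis of $L^2(A)$ that contains a basis of every irreducible summand, and give a formula assigning each basis vector to its summand. This replaces most of the earlier argument.

| Task | In [DP] | Here |
|---|---|---|
| Commuting algebra | Orbit theory imported from [DP2] | A short extremal argument |
| Multiplicity one | Structure constants (§5.2) | The algebra is diagonal |
| Invariant subspaces | Weil representations of subquotients, and their factorization (§§6.4, 7) | Joint eigenspaces |
| Irreducibility | A bijection, an existence lemma and a pigeonhole argument (§§9.1–9.3) | The same joint eigenspaces |
| Dimensions and projections | Möbius inversion and induction (§§9.3–9.7) | Count basis vectors; expand one product |

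**What is borrowed.** The link between the commuting algebra and orbits is in [P]. The operators $\Delta_s$ and the character sum (4) below are in [P, DP]. The description of characteristic subgroups and orbits behind Lemma 1 goes back to Miller [Mi] and Birkhoff [B]. Tensor products of rank-one layers are used for Iwahori subgroups in [T], and (6) is McShane's formula [Mc]. Apart from the standard existence of the Weil representation, we prove everything we use from these sources.

We work with integer vectors in place of order ideals. Section 5 checks that our statement is that of [DP].

## 2. The theorem

Let $A$ be a finite module of odd order over a Dedekind domain $R$. Finite abelian groups are the case $R=\mathbb Z$. The character group $\hat A$ is an $R$-module by $(r\chi)(x)=\chi(rx)$. Put $K=A\times\hat A$. For $z=(x,\chi)\in K$, the Weyl operator on $L^2(A)$ is
$$W_zf(u)=\chi(u-x/2)\,f(u-x).$$
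Let $G$ be the group of $R$-linear automorphisms of $K$ that preserve
$$c\big((x,\chi),(x',\chi')\big)=\chi(x'/2)\,\chi'(x/2)^{-1}.$$
The Weil representation assigns to $g\in G$ a unitary operator $\rho(g)$, determined up to a scalar by
$$\rho(g)W_z\rho(g)^{-1}=W_{gz}.\tag{1}$$
The choice of scalars affects neither the invariant subspaces nor the intertwiners between them.

The group $G$ is the product of the groups attached to the primary components of $A$. By (1), $\rho$ is the outer tensor product of their Weil representations, so its irreducible summands are the tensor products of theirs. We may therefore localize. From now on $R$ is a discrete valuation ring with uniformizer $\varpi$ and residue field of odd order $q$, and
$$A=A_1\oplus\dots\oplus A_l,\qquad A_i=R/\varpi^{\lambda_i}R,\qquad K_i=A_i\times\hat A_i,\qquad\lambda_i\ge1.$$

### Subgroups and operators

Let
$$\mathcal B=\{s\in\mathbb Z^l:\ |s_i|\le\lambda_i,\ \ s_i\equiv\lambda_i \pmod 2\}.$$
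Inequalities and absolute values of vectors are taken coordinatewise. For $s\in\mathcal B$, write $a_i=(\lambda_i-s_i)/2$ and set
$$A(s)=\bigoplus_i\varpi^{a_i}A_i,\qquad K(s)=\bigoplus_i\varpi^{a_i}K_i,\qquad \Delta_s=\sum_{z\in K(s)}W_z,\qquad \nu(s)=\sum_i\max(-s_i,0).$$

For $d\ge0$ in $\mathcal B$, let $P_d$ be the orthogonal projection onto the functions supported on $A(d)$ and invariant under translation by $A(-d)$. For $X\subseteq\{1,\dots,l\}$, let $J_X$ be the operator that changes the signs of the variables $u_i$ with $i\in X$. It commutes with $P_d$.

### The parameters

Call $s\in\mathcal B$ **Lipschitz** if $|s_i-s_j|\le|\lambda_i-\lambda_j|$ for all $i,j$.

Let $d\ge0$ be Lipschitz. Form a graph on $\{i:d_i>0\}$ by joining $i$ and $j$ when
$$d_i+d_j>|\lambda_i-\lambda_j|.$$
Its connected components are the **blocks** of $d$, and $\kappa(d)$ is their number. If $0\le d'\le d$ is also Lipschitz, each block of $d'$ lies in a block of $d$.

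Let $Q$ be the set of pairs $(d,\phi)$, where $d\ge0$ is Lipschitz and $\phi$ assigns a sign $\pm1$ to each block of $d$. For a union $X$ of blocks, $\phi(X)$ is the product of their signs. Partially order $Q$ by
$$(d',\phi')\le(d,\phi)\iff d'\le d\ \text{ and }\ \phi(C)=\prod_{C'\subseteq C}\phi'(C')\ \text{ for every block $C$ of $d$},$$
where $C'$ runs over blocks of $d'$. This poset depends only on $\lambda$.

Let $L_{d,\phi}$ be the image of the orthogonal projection
$$\Pi_{d,\phi}=P_d\prod_{C\text{ a block of }d}\frac{1+\phi(C)J_C}{2}.\tag{2}$$
Thus $L_{d,\phi}$ consists of the functions on $A(d)/A(-d)$ that have parity $\phi(C)$ in the variables of each block $C$.

The explicit formulas need one more term. A **column** is a maximal set of indices on which $\lambda$ is constant. Lipschitz vectors are constant on columns. A column $M$ is a **peak** of $d$ if, for $i\in M$,
$$d_i\ge2\qquad\text{and}\qquad d_i>d_j-|\lambda_i-\lambda_j|\ \text{ for all }j\notin M.$$
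Every block is a union of columns, and every peak lies in a block.

**Theorem** (Dutta–Prasad).

**(a)** *The space $L^2(A)$ is the orthogonal sum of pairwise inequivalent irreducible subrepresentations $V_\sigma$, $\sigma\in Q$, and*
$$L_\sigma=\bigoplus_{\tau\le\sigma}V_\tau.$$
*In particular, $V_\sigma$ is the unique irreducible subrepresentation contained in $L_\sigma$ but in no $L_\tau$ with $\tau<\sigma$.*

**(b)** *Put $\delta_C=1$ if the block $C$ contains no peak, and $\delta_C=0$ otherwise. Then*
$$\dim V_{d,\phi}=\prod_{\text{blocks }C}\frac12\Big(q^{\sum_{i\in C}d_i}\prod_{\text{peaks }M\subseteq C}\big(1-q^{-2|M|}\big)+\phi(C)\,\delta_C\Big).$$
*This is a polynomial in $q$ over $\mathbb Z[1/2]$, of degree $\sum_id_i$ and with leading coefficient $2^{-\kappa(d)}$.*

**(c)** *The $\Delta_s$ with $s$ Lipschitz form a basis of the commuting algebra $\mathcal E=\operatorname{End}_GL^2(A)$. The orthogonal projection $E_{d,\phi}$ onto $V_{d,\phi}$ satisfies*
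$$2^{\kappa(d)}|A|\,E_{d,\phi}=\sum_{X,Y}(-1)^{r(Y)}\phi(X)\,q^{\nu(s(X,Y))}\,\Delta_{s(X,Y)}.$$
*Here $X$ runs over unions of blocks, $Y$ runs over unions of peaks, and $r(Y)$ is the number of peaks in $Y$. The vector $s(X,Y)$ equals $d-2\cdot\mathbf 1_Y$ on $X$ and its negative off $X$; it is Lipschitz.*

## 3. Proof of the decomposition

### Step 1. A basis of the commuting algebra

**Lemma 1.** *The $\Delta_s$ with $s$ Lipschitz form a basis of $\mathcal E$.*

*Proof.* The matrix of $W_{(x,\chi)}$ is supported on the entries $(u,u-x)$, where it is a nonzero constant times $\chi(u)$. Since the characters form a basis of $L^2(A)$, the $W_z$ form a basis of $\operatorname{End}L^2(A)$. By (1), $\dim\mathcal E$ is the number of $G$-orbits in $K$, and $\Delta_s\in\mathcal E$ whenever $K(s)$ is $G$-stable.

Choose a character $\psi_i$ of $A_i$ that is nontrivial on the minimal ideal. The map $y\mapsto\psi_i(y\,\cdot)$ is injective, so it identifies $A_i$ with $\hat A_i$. On $K_i=A_i^2$ the form $c$ becomes $\psi_i((yx'-y'x)/2)$. Hence $G$ contains $\prod_i\mathrm{SL}_2(A_i)$. It also contains $\operatorname{Aut}_R(A)$, with $\alpha$ acting by $(x,\chi)\mapsto(\alpha x,\chi\circ\alpha^{-1})$.

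Let $z_s\in K$ have components $(\varpi^{a_i},0)$. Then $z_s\in K(t)$ if and only if $s\le t$, so the $\Delta_s$ are linearly independent by triangularity. It remains to prove the two claims below. Put $n_{ij}=\max(\lambda_j-\lambda_i,0)$. Substituting $s_i=\lambda_i-2a_i$ shows that $s$ is Lipschitz exactly when
$$a_j\le a_i+n_{ij}\quad\text{for all }i,j.\tag{3}$$

*If $s$ is Lipschitz, then $K(s)$ is $G$-stable.* The image of an $R$-linear map $K_i\to K_j$ is killed by $\varpi^{\lambda_i}$, so it lies in $\varpi^{n_{ij}}K_j$. By (3), the map sends $\varpi^{a_i}K_i$ into $\varpi^{a_j}K_j$.

*Every orbit contains some $z_s$ with $s$ Lipschitz.* Each vector in $A_i^2$ is a power $\varpi^a$ times a vector with a unit entry, so $\mathrm{SL}_2(A_i)$ moves it to $(\varpi^a,0)$. Thus the orbit contains some $z_s$. Choose one with $\sum_i a_i$ least, and suppose that $a_j>a_i+n_{ij}$. The automorphism $x_j\mapsto x_j+\varpi^{n_{ij}}x_i$ of $A$ changes the entry $\varpi^{a_j}$ into a unit times $\varpi^{a_i+n_{ij}}$, and leaves the other entries of $z_s$ unchanged. Removing the unit by $\mathrm{SL}_2(A_j)$ contradicts minimality. ∎

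### Step 2. Each basis element is a projection times a sign change

**Lemma 2.** *For every $s\in\mathcal B$,*
$$\Delta_s=|A|\,q^{-\nu(s)}\,P_{|s|}\,J_{\{i:\,s_i>0\}}.$$
*Consequently the projections $\Pi_\sigma$, $\sigma\in Q$, span $\mathcal E$.*

*Proof.* Both sides of the formula are tensor products over $i$, so assume $l=1$. The group $\varpi^{a_1}\hat A$ has order $|A(s)|=q^{(\lambda_1+s)/2}$, and the common kernel of its characters is $A(-s)$. Summing over these characters and putting $v=u-x$ gives
$$\Delta_sf(u)=|A(s)|\sum_{\substack{v:\ u-v\in A(s)\\ u+v\in A(-s)}}f(v).\tag{4}$$
If $s=-n\le0$, the conditions say that $u\in A(n)$ and $v\in u+A(-n)$, because $2$ is invertible. The sum is then $|A(-n)|\,P_nf(u)$. If $s=n>0$, replacing $v$ by $-v$ shows that the sum is $|A(-n)|\,P_nJ_{\{1\}}f(u)$. The formula follows, since $|A(-n)|^2=|A|q^{-n}$ and $|A(n)||A(-n)|=|A|$.

Now let $l$ be arbitrary and put $d=|s|$. The number $|s_i-s_j|$ equals $d_i+d_j$ if $s_is_j<0$, and equals $|d_i-d_j|$ otherwise. Therefore
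$$s\text{ is Lipschitz}\iff d\text{ is Lipschitz and $s$ has constant sign on each block of }d.\tag{5}$$
By Lemma 1, $\mathcal E$ is spanned by the $P_dJ_X$, where $d\ge0$ is Lipschitz and $X$ is a union of its blocks. These have the same span as the $\Pi_{d,\phi}$, by (2) and the identity $P_dJ_X=\sum_\phi\phi(X)\Pi_{d,\phi}$. ∎

### Step 3. Diagonalization

First consider one factor $A_i$. The images of the projections $P_n$, for $0\le n\le\lambda_i$ with $n\equiv\lambda_i\pmod2$, form an increasing chain ending in $L^2(A_i)$. The image of $P_n$ is the space of functions on a group of odd order $q^n$. Its even and odd parts therefore have dimensions $(q^n+1)/2$ and $(q^n-1)/2$.

Choose an orthonormal basis of $L^2(A_i)$ that consists of even and odd functions and contains a basis of each space in the chain. The **level** of a basis vector is the least $n$ for which $P_n$ fixes it. By the dimensions just given, both parities occur at every positive level. Level $0$, when present, consists of one even vector.

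The products $b=b_1\otimes\dots\otimes b_l$ of these vectors form an orthonormal basis of $L^2(A)$. If $b_i$ has level $e_i$ and parity $\varepsilon_i=\pm1$, then
$$P_db=\begin{cases}b&\text{if }e\le d,\\0&\text{otherwise,}\end{cases}\qquad\qquad J_Xb=\Big(\prod_{i\in X}\varepsilon_i\Big)b.$$

There is a least Lipschitz vector $\bar e\ge e$, namely
$$\bar e_i=\max_j\big(e_j-|\lambda_i-\lambda_j|\big).\tag{6}$$
Indeed, $e_i\le\bar e_i\le\lambda_i$ and $\bar e_i\equiv\lambda_i\pmod 2$, so $\bar e\in\mathcal B$. It is Lipschitz by the triangle inequality. Any Lipschitz $d\ge e$ satisfies $d_i\ge e_j-|\lambda_i-\lambda_j|$ for all $j$, so $d\ge\bar e$.

**Definition.** The **type** of $b$ is $(\bar e,\phi_b)\in Q$, where $\phi_b(C')=\prod_{i\in C'}\varepsilon_i$ for each block $C'$ of $\bar e$. Let $V_\tau$ be the span of the basis vectors of type $\tau$.

*Proof of (a).* By construction, $L^2(A)$ is the orthogonal sum of the $V_\tau$. Each $V_{d,\phi}$ is nonzero: take $e=d$, and choose parities with the required product on each block.

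The projection $\Pi_{d,\phi}$ fixes $b$ if $e\le d$ and $\prod_{i\in C}\varepsilon_i=\phi(C)$ for every block $C$ of $d$. Otherwise it kills $b$. The first condition is equivalent to $\bar e\le d$. When it holds, $C$ is a disjoint union of blocks of $\bar e$ and of indices with $\bar e_i=0$. At the latter indices $\varepsilon_i=1$, so
$$\prod_{i\in C}\varepsilon_i=\prod_{C'\subseteq C}\phi_b(C').$$
Comparing with the definition of the order on $Q$, we obtain
$$\Pi_\sigma\text{ acts on }V_\tau\text{ as }1\text{ if }\tau\le\sigma,\text{ and as }0\text{ otherwise.}$$
This proves $L_\sigma=\bigoplus_{\tau\le\sigma}V_\tau$.

An element of a poset is determined by the set of elements greater than or equal to it. Since the $\Pi_\sigma$ span $\mathcal E$, the $V_\tau$ are exactly the joint eigenspaces of $\mathcal E$. This has three consequences.

- Each $V_\tau$ is invariant, because $\rho(g)$ commutes with $\mathcal E$.
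- Each $V_\tau$ is irreducible. The orthogonal projection onto an invariant subspace of $V_\tau$ lies in $\mathcal E$, so it is a scalar on $V_\tau$.
- Distinct $V_\tau,V_{\tau'}$ are inequivalent. An intertwiner $V_\tau\to V_{\tau'}$, extended by zero, lies in $\mathcal E$. It therefore preserves $V_\tau$, so it vanishes.

The representation is thus multiplicity-free, and the $V_\tau$ are its only irreducible subrepresentations. The uniqueness assertion follows. ∎

**Example.** Let $\lambda=(4,2)$. There are six level vectors $e$. The only one that is not Lipschitz is $(4,0)$, for which $\bar e=(4,2)$. The vector $d=(0,0)$ has no blocks, and each of $(2,0),(0,2),(2,2),(4,2)$ has one. So there are $1+4\cdot2=9$ irreducible summands.

## 4. Dimensions and projections

It remains to identify the level vectors $e$ with a given $\bar e$.

**Lemma 3.** *Let $d$ be Lipschitz, and let $e\in\mathcal B$ satisfy $0\le e\le d$. Then $\bar e=d$ if and only if every peak of $d$ contains an index $j$ with $e_j=d_j$.*

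*Proof.* Suppose $\bar e=d$, and let $i$ lie in a peak $M$. For some $j$,
$$d_i=e_j-|\lambda_i-\lambda_j|\le d_j-|\lambda_i-\lambda_j|.$$
This forces $j\in M$, and then $e_j=d_i=d_j$.

Suppose $\bar e\ne d$. Since $\bar e\le d$, we may choose $i$ with $\bar e_i<d_i$ and with $d_i$ as large as possible. Let $M$ be its column. By parity, $d_i\ge2$. If some $j\notin M$ had $d_j\ge d_i+|\lambda_i-\lambda_j|$, maximality would give $\bar e_j=d_j$. Then $\bar e_i\ge\bar e_j-|\lambda_i-\lambda_j|\ge d_i$, a contradiction. So $M$ is a peak, and $e_j\le\bar e_j<d_j$ for all $j\in M$. ∎

*Proof of (b).* We count the basis vectors of type $(d,\phi)$. By Lemma 3, the condition $\bar e=d$ is a separate condition on each column.

Let $M$ be a column on which $d=n$. There are $q^{n|M|}$ choices of $(b_i)_{i\in M}$ with all levels at most $n$. Their *excess*, meaning the sum of $\prod_{i\in M}\varepsilon_i$ over the choices, is $1$. If $M$ is a peak, we must discard the choices with all levels at most $n-2$. This leaves $q^{n|M|}(1-q^{-2|M|})$ choices, with excess $1-1=0$.

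Both counts and excesses multiply over the columns of a block $C$. So $C$ admits
$$N_C=q^{\sum_{i\in C}d_i}\prod_{\text{peaks }M\subseteq C}\big(1-q^{-2|M|}\big)$$
choices, with excess $\delta_C$. Of these, $(N_C+\phi(C)\delta_C)/2$ have parity $\phi(C)$. Outside the blocks there is exactly one choice, and the formula follows.

Since $d_i\ge2$ on peaks, each $N_C$ is a monic polynomial in $\mathbb Z[q]$ of positive degree $\sum_{i\in C}d_i$. This gives the remaining assertions. ∎

*Proof of (c).* The first assertion is Lemma 1. By Lemma 3,
$$E_{d,\phi}=\Pi_{d,\phi}\prod_{\text{peaks }M}\big(1-P_{d-2\cdot\mathbf 1_M}\big),$$
because both sides fix the basis vectors of type $(d,\phi)$ and kill the others. Expanding, and using $P_{d'}P_{d''}=P_{\min(d',d'')}$, gives
$$2^{\kappa(d)}E_{d,\phi}=\sum_{X,Y}(-1)^{r(Y)}\phi(X)\,P_{d-2\cdot\mathbf 1_Y}J_X.$$

The two sides of the strict inequality defining a peak have the same parity. Hence $d-2\cdot\mathbf 1_Y$ is still nonnegative and Lipschitz. Its blocks lie in blocks of $d$, so $s=s(X,Y)$ is Lipschitz by (5). Vectors of level $0$ are even, so Lemma 2 gives
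$$P_{|s|}J_X=P_{|s|}J_{\{i:\,s_i>0\}}=|A|^{-1}q^{\nu(s)}\Delta_s.$$
Substituting proves the formula. ∎

**Remark.** Different terms in (c) involve the same $\Delta_s$ only when $d-2\cdot\mathbf 1_Y$ vanishes on a whole block $C$. They then combine to give a factor $1+\phi(C)$. For example, $\lambda=d=(2)$ gives
$$2q^2E_{2,\pm}=q^2\Delta_{-2}\pm\Delta_2-(1\pm1)\Delta_0.$$
This agrees with [DP, (9.13)]. The statements about individual coefficients in Theorems 9.18 and 9.19 of the arXiv version need this factor in that boundary case.

## 5. Translation into the notation of Dutta and Prasad

This section is not used in the proof. The poset $P_\lambda$ of [DP] consists of the pairs $(v,k)$ with $k$ a part of $\lambda$ and $0\le v<k$. Its order is given by $(v,k)\ge(v',k')$ if $v'\ge v$ and $k'-v'\le k-v$. Replace $v$ by the coordinate $h=k-1-2v$. Then $|h|<k$, and the order becomes
$$(h,k)\ge(h',k')\iff h-h'\ge|k-k'|.$$

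**Order ideals are Lipschitz vectors.** The points with a fixed $k$ form a chain. So every order ideal has the form
$$I_s=\{(h,\lambda_i)\in P_\lambda:\ h<s_i\}$$
for a unique $s\in\mathcal B$ that is constant on columns. If $s$ is Lipschitz, the displayed order shows that $I_s$ is an ideal. Conversely, suppose $s_i-s_j>|\lambda_i-\lambda_j|$. Then $s_i>-\lambda_i$ and $s_j<\lambda_j$, so $(s_i-1,\lambda_i)$ and $(s_j+1,\lambda_j)$ both lie in $P_\lambda$. By parity the first is above the second. Only the first lies in $I_s$, so $I_s$ is not an ideal.

**Small ideals.** The condition $h<s_i$ means $v\ge a_i$. Hence the subgroup $A_{I_s}$ and the operator $\Delta_{I_s}$ of [DP] are our $A(s)$ and $\Delta_s$. Taking annihilators as in Lemma 2 gives $I_s^\perp=I_{-s}$. The small ideals, those with $I\subseteq I^\perp$, are therefore the $I=I_{-d}$ with $d\ge0$ Lipschitz. For these,
$$I^\perp-I=\{(h,\lambda_i)\in P_\lambda:\ |h|<d_i\}.$$
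Counted with the multiplicities of the parts, this set has size $[I^\perp-I]=\sum_id_i$.

**Components are blocks.** Two nonempty chains of $I^\perp-I$, with parts $\lambda_i$ and $\lambda_j$, contain comparable points exactly when $(d_i-1)+(d_j-1)\ge|\lambda_i-\lambda_j|$. By parity, this is our condition for joining $i$ and $j$. So the connected components of $I^\perp-I$ correspond to the blocks of $d$, and $|\pi_0(I^\perp-I)|=\kappa(d)$.

Writing $\mathbb Z/2$ multiplicatively now identifies $Q_\lambda$ with $Q$ as a poset, and $L^2(A)_{I,\phi}$ with $L_{d,\phi}$. Parts (a) and (b) thus give Theorems 5.5 and 9.3 of [DP], where $\mathbb Z[1/2]$ is written $\mathbf Z_{(2)}$. Part (b) also gives the explicit dimensions of their Theorem 9.12, and part (c) gives their Theorem 9.17 with explicit coefficients.
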